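\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\z}{\zeta}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}

\title{Finite Convolutions and the Bowman--Bradley Theorem\\
for Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bowman--Bradley theorem evaluates the sum of all multiple zeta
values obtained by inserting a given number of twos into the string
$3,1,\dots,3,1$. We prove it directly from the defining series. A
three-line calculation expresses the generating function of the
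truncated sums as a finite convolution, and Euler's product for the
sine gives the limit. Neither iterated integrals nor shuffle products
are needed.
\end{abstract}

\section{Introduction}\label{sect:intro}

This paper concerns the multiple zeta values
\begin{equation}\label{MZV}
   \z(k_1,\dots,k_d):=\sum_{n_1>\cdots>n_d>0}\;\prod_{j=1}^d n_j^{-k_j},
\end{equation}
where the $k_j$ are positive integers and $k_1\ge2$. The empty string
is assigned the value $1$, and $\{\,\cdot\,\}^n$ stands for $n$
consecutive copies of a string.

One of the best known evaluations of~(\ref{MZV}) is
\begin{equation}\label{Z31}
   \z(\{3,1\}^n)=\frac{2\pi^{4n}}{(4n+2)!},
\end{equation}
a conjecture of Zagier~\cite{Zag} settled by Borwein, Bradley,
Broadhurst and Lison\v ek~\cite{BBBLa,BBBLc}. Bowman and
Bradley~\cite{BB} extended it to strings containing twos. Write
$C_r(k)$ for the set of $r$-tuples of non-negative integers with sum
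$k$, and for $\vec s=(m_0,m_1,\dots,m_{2n})$ set
\[
   Z(\vec s):=\z(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\dots,
   3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}).
\]
Their result is that, for all integers $m\ge2n\ge0$,
\begin{equation}\label{Zsum}
   \sum_{\vec s\in C_{2n+1}(m-2n)}Z(\vec s)
   =\frac{2\pi^{2m}}{(2m+2)!}\binom{m+1}{2n+1}.
\end{equation}
Equivalently, if $\cC(\vec s)$ denotes the sum of $Z$ over the $2n+1$
cyclic shifts of $\vec s$, counted with multiplicity, then
\begin{equation}\label{Csum}
   \sum_{\vec s\in C_{2n+1}(m-2n)}\cC(\vec s)
   =\frac{\pi^{2m}}{(2m+1)!}\binom{m}{2n}.
\end{equation}
Our purpose is to give a simpler proof of~(\ref{Zsum})
and~(\ref{Csum}).

The proof in~\cite{BB} represents~(\ref{MZV}) as an iterated integral,
multiplies such integrals by the shuffle rule, and appeals to an
expansion of the shuffle product of the words $(ab)^p$ and $(ab)^q$
from~\cite[Prop.~1]{BBBLc}. The later proofs of Zhao~\cite{Zhao} and
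Muneta~\cite{Mun} rest on the same three ingredients. Zhao quotes the
expansion and inverts it with the help of the WZ method. Muneta, whose
proof is the simplest earlier one known to us, establishes the
expansion and a companion formula by a simultaneous double induction,
and inverts it by a further induction using a binomial identity.
Formula~(\ref{Csum}) also follows from the cyclic insertion conjecture
of~\cite{BBBLc}, which Hirose and Sato~\cite{HS} deduced from their
much more general block shuffle identities.

Here all three ingredients are replaced by a single induction on the
point at which the series~(\ref{MZV}) is truncated. Its inductive step
amounts to multiplying out
\[
   (i+j)\,ij,\qquad (i+j)^2,\qquad (i+j)(x^2j+y^2i).
\]
The only result we quote is Euler's product
\begin{equation}\label{Euler}
   \prod_{l=1}^\infty\Big(1+\frac{x^2}{l^2}\Big)
   =\frac{\sinh\pi x}{\pi x},\qquad x>0,
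\end{equation}
on which the proofs in~\cite{BB,Mun,Zhao} also depend, through the
evaluation of $\z(\{2\}^m)$.

Section~\ref{sect:trunc} recalls a recurrence for the truncated sums,
which Yamamoto~\cite{Yam} used to carry~(\ref{Zsum}) over to multiple
zeta-star values. Our contribution is in Section~\ref{sect:conv}, where
the recurrence is solved directly. Section~\ref{sect:cycle} passes to
the limit and reads off the coefficients from a product of two
hyperbolic sines, as in the last step of~\cite{BB}.

\section{Truncated Sums}\label{sect:trunc}

For $N\ge1$ and any string $\bk=(k_1,\dots,k_d)$ of positive integers,
let $\z_N(\bk)$ be the sum~(\ref{MZV}) restricted to $n_1<N$, with
$\z_N(\varnothing):=1$. Isolating the terms with $n_1=N$ gives
\begin{equation}\label{step}
   \z_{N+1}(r,\bk)-\z_N(r,\bk)=N^{-r}\z_N(\bk).
\end{equation}

\begin{definition}
Let $\cF$ be the set of strings obtained by inserting any number of
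twos into $\{3,1\}^n$ for some $n\ge0$. Define $\cG$ in the same way
from the strings $(1,\{3,1\}^n)$. Let $w(\bk)$ be the monomial having a
factor $u$ for each two in $\bk$ and a factor $v$ for each other entry,
and put
\[
   F_N:=\sum_{\bk\in\cF}w(\bk)\,\z_N(\bk),\qquad
   G_N:=\sum_{\bk\in\cG}w(\bk)\,\z_N(\bk).
\]
These are polynomials in $u$ and $v$, since only strings of length less
than $N$ contribute.
\end{definition}

\begin{proposition}[{\cite[\S2]{Yam}}]\label{prop:rec}
We have $F_1=1$, $G_1=0$, and for $N\ge1$,
\[
   F_{N+1}-F_N=\frac{uF_N}{N^2}+\frac{vG_N}{N^3},\qquad
   G_{N+1}-G_N=\frac{vF_N}{N}+\frac{uG_N}{N^2}.
\]
\end{proposition}

\begin{proof}
Only the empty string contributes when $N=1$. The non-empty strings in
$\cF$ are the $(2,\bk)$ with $\bk\in\cF$ and the $(3,\bk)$ with
$\bk\in\cG$. The strings in $\cG$ are the $(1,\bk)$ with $\bk\in\cF$
and the $(2,\bk)$ with $\bk\in\cG$. Now apply~(\ref{step}).
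\end{proof}

\section{A Finite Convolution}\label{sect:conv}

Fix real numbers $x,y>0$. Define positive numbers $a_i$ and $b_j$, for
$i,j\ge0$, by $a_0=b_0=1$ and
\begin{equation}\label{ab}
   i^2a_i=x^2\sum_{0\le l<i}a_l,\qquad
   j^2b_j=y^2\sum_{0\le l<j}b_l.
\end{equation}
Note that these relations also hold for $i=0$ and $j=0$.

\begin{theorem}\label{thm:conv}
Let $u=x^2+y^2$ and $v=2xy$. Then for every $N\ge1$,
\[
   F_N=\sum_{i+j<N}a_ib_j,\qquad
   xy\,G_N=\sum_{i+j<N}(x^2j+y^2i)\,a_ib_j.
\]
\end{theorem}

\begin{proof}
Both formulae hold for $N=1$. Assume them for some $N$, and for a
polynomial $f=f(i,j)$ abbreviate
\[
   [f]:=\sum_{i+j=N}f(i,j)\,a_ib_j,\qquad
   \langle f\rangle:=\sum_{i+j<N}f(i,j)\,a_ib_j.
\]
With $h:=x^2j+y^2i$, the hypothesis reads $\langle1\rangle=F_N$ and
$\langle h\rangle=xy\,G_N$. Substituting~(\ref{ab}) into the
definition of $[\,\cdot\,]$ shows that
\[
   [\,i^2g(j)\,]=x^2\langle g(j)\rangle,\qquad
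   [\,j^2g(i)\,]=y^2\langle g(i)\rangle
\]
for any polynomial $g$. Since $N=i+j$ inside square brackets, it
follows that
\begin{alignat*}{2}
   N\,[\,ij\,]&=[\,i^2j+j^2i\,]&&=xy\,G_N,\\
   N^2\,[\,1\,]&=[\,i^2+j^2+2ij\,]&&=uF_N+2\,[\,ij\,],\\
   N\,[\,h\,]&=[\,x^2j^2+y^2i^2+u\,ij\,]&&=2x^2y^2F_N+u\,[\,ij\,].
\end{alignat*}
Inserting the first line into the other two, we obtain
\[
   [\,1\,]=\frac{uF_N}{N^2}+\frac{vG_N}{N^3},\qquad
   [\,h\,]=xy\Big(\frac{vF_N}{N}+\frac{uG_N}{N^2}\Big).
\]
By Proposition~\ref{prop:rec}, therefore,
$F_{N+1}=\langle1\rangle+[\,1\,]$ and
$xy\,G_{N+1}=\langle h\rangle+[\,h\,]$. These are the formulae for
$N+1$.
\end{proof}

\begin{example}
The strings contributing to $F_3$ are $\varnothing$, $(2)$, $(2,2)$ and
$(3,1)$. Since $a_1=x^2$ and $a_2=x^2(1+x^2)/4$, the first formula for
$N=3$ is
\[
   1+\frac{5u}{4}+\frac{u^2}{4}+\frac{v^2}{8}
   =1+\frac{5(x^2+y^2)}{4}+\frac{x^4+y^4}{4}+x^2y^2.
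\]
\end{example}

\begin{remark}
The $a_i$ are the Taylor coefficients in $t$ of
${}_2F_1(x\sqrt{-1},-x\sqrt{-1};1;t)$. A product of two such functions
underlies the analytic proof of~(\ref{Z31}) in~\cite{BBBLa}, and Bowman
and Bradley~\cite[Lemma~1]{BB2} obtain its differential equation from
the Leibniz rule in the case corresponding to $u=0$. The calculation
above is a two-parameter, coefficientwise relative of theirs. The
formula for $F_N$ could also be extracted from the shuffle expansion
of~\cite{BBBLc}, by integrating over $[0,t]$ and summing Taylor
coefficients. What is gained here is the direct derivation.
\end{remark}

\section{Cyclic Sums}\label{sect:cycle}

We now prove the two evaluations announced in the introduction.

\begin{theorem}[{\cite[Theorem~5.1]{BB}}]\label{thm:main}
If $m\ge2n\ge0$ are integers, then
\[
   \sum_{\vec s\in C_{2n+1}(m-2n)}\cC(\vec s)
   =Z(m)\,|C_{2n+1}(m-2n)|
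   =\frac{\pi^{2m}}{(2m+1)!}\binom{m}{2n}.
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary~5.1]{BB}}]\label{cor:main}
If $m\ge2n\ge0$ are integers, then
\[
   S_{m,n}:=\sum_{\vec s\in C_{2n+1}(m-2n)}Z(\vec s)
   =\frac{2\pi^{2m}}{(2m+2)!}\binom{m+1}{2n+1}.
\]
\end{corollary}

The two statements are equivalent. Indeed, a cyclic shift permutes the
$\binom{m}{2n}$ elements of $C_{2n+1}(m-2n)$, so the sum in
Theorem~\ref{thm:main} equals $(2n+1)S_{m,n}$. Moreover
$(2n+1)\binom{m+1}{2n+1}=(m+1)\binom{m}{2n}$, and the value
$Z(m)=\pi^{2m}/(2m+1)!$ is the case $n=0$ of either statement.

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}]
Given real numbers $u>v>0$, define $x,y>0$ by $x\pm y=\sqrt{u\pm v}$,
so that $u=x^2+y^2$ and $v=2xy$. By~(\ref{ab}), adding $a_i$ to
$a_0+\cdots+a_{i-1}$ multiplies this sum by $1+x^2/i^2$. Hence
$\sum_{i\ge0}a_i$ is the product~(\ref{Euler}), and likewise for
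$\sum_{j\ge0}b_j$.

Let $N\to\infty$ in the first formula of Theorem~\ref{thm:conv}. All
terms are non-negative, so monotone convergence applies on both sides.
Grouping the strings in $\cF$ by their length $m$ and their number $n$
of threes, we get
\begin{align*}
   \sum_{m\ge2n\ge0}S_{m,n}\,u^{m-2n}v^{2n}
   &=\frac{\sinh\pi x}{\pi x}\cdot\frac{\sinh\pi y}{\pi y}\\
   &=\frac{\cosh\pi\sqrt{u+v}-\cosh\pi\sqrt{u-v}}{\pi^2v}\\
   &=\sum_{m\ge0}\frac{\pi^{2m}}{(2m+2)!}\cdot
     \frac{(u+v)^{m+1}-(u-v)^{m+1}}{v}\\
   &=\sum_{m\ge2n\ge0}\frac{2\pi^{2m}}{(2m+2)!}\binom{m+1}{2n+1}
     u^{m-2n}v^{2n}.
\end{align*}
The first and last power series converge absolutely and agree on the
open set $u>v>0$, so their coefficients are equal.
\end{proof}

\end{document}
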